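\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\overline{C}}
\DeclareMathOperator{\med}{med}

\title{A quasi-polynomial lower bound on the Shannon capacity\\ of complements of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odd cycles and their complements are the minimal imperfect graphs, and their Shannon capacity is unknown from length seven onwards. For the complement $\A_n$ of the $n$-cycle, Lov\'asz (1979) proved $\Theta(\A_n)\le 2+O(n^{-2})$. The known lower bounds (Bohman--Holzman 2003, Day--Johnson 2017, Zhu 2025) add a single word to a code of size $2^k$, and the best of them exceeds $2$ by only $2^{-n^{\Theta(\log n)}}$.

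(1) We prove $\Theta(\A_n)\ge 2+n^{-O(\log n)}$. This is an exponential improvement, and it shows that the excess of the Lov\'asz bound over $2$ is correct up to a quasi-polynomial. The proof uses a random walk to simulate a shorter odd cycle in a power of a longer one, with exponentially small loss.

(2) We deduce a lower bound for arbitrary graphs. If an independent set can be moved in $n$ steps so that it returns nontrivially permuted, then the Shannon capacity exceeds its size by at least $n^{-O(\log n)}$.

(3) We apply this to the fraction graphs of the graph limit approach of de Boer, Buys and Zuiddam. Every orbit construction can be improved, by a quasi-polynomial amount, in every strictly larger fraction graph. In particular, $\Theta(E_{m+\eta})\ge m+\eta^{O(\log(1/\eta))}$ as $\eta\to0$, uniformly over all integers $m\ge2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

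The Shannon capacity $\Theta(G)=\sup_k\alpha(G^{\boxtimes k})^{1/k}$ measures the rate of zero-error communication over a channel with confusability graph $G$ \cite{Sha56}. It equals the independence number $\alpha(G)$ when $G$ is perfect. By the strong perfect graph theorem \cite{CRST06}, the first graphs to understand are therefore the odd cycles $C_n$ and their complements $\A_n$. Lov\'asz \cite{Lov79} settled the case $n=5$, and both families remain open for all odd $n\ge7$.

Our knowledge of the two families is very different. For odd cycles, a second power already beats the independence number, Bohman's limit theorem gives $\Theta(C_n)=n/2-o(1)$ \cite{Boh03,BPZ25}, and the bounds for small $n$ continue to improve \cite{PS19,dBBZ24,IRCR26,BPZ26}. For the complements, it took until 2003 to show that the capacity always exceeds the independence number $2$ \cite{BH03}, and the known excess is smaller than exponential in~$n$.

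Both families consist of fraction graphs. De Boer, Buys and Zuiddam \cite{dBBZ24} proposed to study Shannon capacity through limits of such graphs in the asymptotic spectrum distance. Their convergence theorems bound from above how much the capacity changes along a converging sequence. The sequence $\A_n\to E_2$ is the simplest instance of the opposite problem, which is to bound this change from below.

Our main results are as follows.
\begin{itemize}
\item \textbf{Complements of odd cycles.} We bring the lower bound on $\Theta(\A_n)-2$ within a quasi-polynomial of the upper bound. (Section~\ref{subsec:i1})
\item \textbf{Loops of independent sets.} In any graph, we turn a motion that permutes an independent set into a gain in capacity. (Section~\ref{subsec:i2})
\item \textbf{Fraction graphs and orbits.} We bound from below the growth of the capacity just above any orbit construction, and in particular just above any integer. (Section~\ref{subsec:i3})
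\end{itemize}
Throughout, $C$ denotes an absolute constant, which may differ between statements.

\subsection{Complements of odd cycles}\label{subsec:i1}

For odd $n$, the best known upper bound is the theta function \cite{Lov79},
\[
\Theta(\A_n)\le\vartheta(\A_n)=1+\frac1{\cos(\pi/n)}=2+\frac{\pi^2}{2n^2}+O(n^{-4}).
\]
Bohman and Holzman \cite{BH03} proved $\alpha(\A_n^{\boxtimes k})\ge2^k+1$ for $k=2^{(n-3)/2}$. Zhu \cite{Zhu25} reduced the power to $k=n^{\Theta(\log n)}$, with a construction that Day and Johnson \cite{DJ17} had found earlier in Ramsey theory. One extra word in the $k$th power raises the capacity by about $2^{-k}/k$. We obtain a gain of $n^{-O(\log n)}$ instead.

\begin{theorem}[Theorem~\ref{th:main}]\label{th:i1}
For every sufficiently large odd $n$,
\[
\Theta(\A_n)\ge 2+n^{-7.5\ln n}.
\]
\end{theorem}

The main ingredient is an inequality between the capacities for two different lengths (Theorem~\ref{th:short}). In a power of $\A_n$ with exponent $O(n^2s)$ we find an odd cyclic sequence of about $7n/8$ independent sets. Any two consecutive sets together form a code, whose size is at least $1-2^{-s}$ times that of the trivial binary code. A good code for the shorter cycle thus yields a good code for the longer one, and we iterate this $O(\log n)$ times.

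Our starting point is the expansion step of Day--Johnson and Zhu, in which an auxiliary coordinate runs around its cycle at double speed (Remark~\ref{rem:dj}). Their step gains $2$ in length and halves the relative size of the surplus. We add two ideas to avoid this loss. First, we combine many auxiliary coordinates into a random walk, so that almost all words gain a constant fraction of the length. Second, we use double speed only during an initial period, and spend the remaining time steering these words so that the cycle closes exactly.

Related Ramsey problems allow arbitrary colour classes without short odd cycles \cite{DJ17,JY25,Ste26}. A code for $\A_n$ requires every colour class to have a homomorphism to $C_n$, so lower bounds for those problems do not in general give bounds on $\Theta(\A_n)$.

\subsection{Loops of independent sets}\label{subsec:i2}

Place $a$ labelled tokens on an independent set, and move them one at a time through independent sets of size $a$ until they occupy the original set again. The tokens may come back permuted. We call such a motion a \emph{loop}. (Definition~\ref{def:loop} also allows suitable simultaneous moves.)

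\begin{theorem}[Theorem~\ref{th:loop}]
If $G$ has a loop of length $n\ge2$ with $a$ tokens, whose permutation has $c$ cycles (counting fixed points), then
\[
\Theta(G)\ge a+(a-c)\exp(-C\ln^2n).
\]
\end{theorem}

\subsection{Fraction graphs and orbit constructions}\label{subsec:i3}

For $p/q\ge2$, the fraction graph $E_{p/q}$ has vertex set $\ZZ_p$, and distinct vertices are adjacent if their distance modulo $p$ is less than $q$. Its capacity depends only on $r=p/q$, so we also write $E_r$. An \emph{orbit construction} is a subgroup of $\ZZ_p^d$ that is independent in $E_{p/q}^{\boxtimes d}$. Such subgroups underlie many lower bounds on Shannon capacity \cite{dBBZ24,BPZ25}.

\begin{theorem}[Theorem~\ref{th:orbit}, Corollary~\ref{cor:int}]
Let $0<\eta<1$ be rational.
\begin{enumerate}[\upshape(a)]
\item If $I$ is a nontrivial orbit construction in $E_r^{\boxtimes d}$, then
\[
\Theta(E_{r+\eta})\ge|I|^{1/d}\bigl(1+d^{-1}\exp(-C\ln^2(r/\eta))\bigr).
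\]
\item For every integer $m\ge2$ we have $\Theta(E_{m+\eta})\ge m+\exp(-C\ln^2(2/\eta))$.
\end{enumerate}
\end{theorem}

\subsection{Paper overview}

Section~\ref{sec:rings} fixes notation and introduces rings of independent sets. Section~\ref{sec:short} contains the main construction. In Section~\ref{sec:main} we iterate it to prove Theorem~\ref{th:i1}. Section~\ref{sec:loops} treats loops and fraction graphs, and Section~\ref{sec:disc} discusses what remains open.

\section{Shannon capacity and rings of independent sets}\label{sec:rings}

In this section we collect the known facts that we use. We then describe how codes for $\A_n$ can be transferred to other graphs.

\subsection{Basic notions}

For vertices $u,v$ of a graph we write $u\perp v$ if they are distinct and non-adjacent. In a strong power, $u\perp v$ holds if and only if $u_i\perp v_i$ for some coordinate $i$. The supremum defining $\Theta$ is a limit, so $\Theta(G^{\boxtimes k})=\Theta(G)^k$. A cohomomorphism is a map that preserves $\perp$, and $\Theta$ is monotone under cohomomorphisms. There is a cohomomorphism $E_{p/q}\to E_{p'/q'}$ whenever $2\le p/q\le p'/q'$ \cite[Theorem~6.3]{HN04}.

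For odd $n\ge3$ we take $\ZZ_n$ as the vertex set of $\A_n$, with $u\perp v$ if and only if $u-v=\pm1$. This graph is isomorphic to $E_{n/q}$ with $q=(n-1)/2$. Hence
\[
\gamma(n)=\ln\bigl(\Theta(\A_n)/2\bigr)
\]
is nonincreasing in $n$, and $\gamma(n)\le\gamma(3)=\ln(3/2)$. The base of our iteration is the following result.

\begin{theorem}[Bohman and Holzman \cite{BH03}]\label{th:bh}
For every odd $n\ge3$ we have $\gamma(n)>0$.
\end{theorem}

\subsection{Rings}

\begin{definition}
Let $n\ge3$ be odd. A \emph{ring} of length $n$ and size $M$ in a graph $H$ is a sequence $S_0,S_1,\dots,S_n=S_0$ of independent sets of size $M$, such that $u\perp v$ for all $u\in S_t$, $v\in S_{t+1}$ and $0\le t<n$.
\end{definition}

Rings transfer codes by the usual substitution argument.

\begin{lemma}\label{lem:ring}
If $H$ has a ring of length $n$ and size $M$, then $\Theta(H)\ge M\,\Theta(\A_n)$.
\end{lemma}

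\begin{proof}
Let $J$ be independent in $\A_n^{\boxtimes k}$. For each $j\in J$, the set $S_{j_1}\times\dots\times S_{j_k}$ is independent in $H^{\boxtimes k}$ and has size $M^k$. If $j,j'\in J$ are distinct, then $j_i-j_i'=\pm1$ for some $i$. So $u\perp v$ for every word $u$ in the set of $j$ and every word $v$ in the set of $j'$. Taking the union gives $\alpha(H^{\boxtimes k})\ge M^k\alpha(\A_n^{\boxtimes k})$. Now take $k$th roots.
\end{proof}

\section{Short rings in powers of long cycles}\label{sec:short}

The goal of this section is the following theorem. Note that two consecutive sets of a ring of size $2^{k-1}$ would form a code as large as the trivial code $\{0,1\}^k$.

\begin{theorem}\label{th:short}
Let $D,s\ge1$ be integers, let $n\ge16D$ be odd, and let $k=24D^2s$. Then $\A_n^{\boxtimes k}$ has a ring of length $n-2D$ and size at least $(1-2^{-s})2^{k-1}$. Consequently,
\begin{equation}\label{eq:short}
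24D^2s\cdot\gamma(n)\ge\gamma(n-2D)-2^{1-s}.
\end{equation}
\end{theorem}

We first describe how one coordinate stores a bit, and then introduce the random walk. After that we define the words and verify that they form a ring.

\subsection{Storing a bit at a phase}

We work with integer vectors and read them modulo $n$. Two integer vectors are \emph{separated} if they differ by exactly $1$ in some coordinate. Separated vectors $u,v$ satisfy $u\perp v$ in the corresponding power of $\A_n$.

For $\theta\in\ZZ$ and $\sigma\in\{0,1\}$, let $\langle\theta,\sigma\rangle$ be the element of $\{\theta-1,\theta\}$ that is congruent to $\sigma$ modulo $2$. We say that it stores the bit $\sigma$ at \emph{phase} $\theta$.

\begin{lemma}\label{lem:bit}
Let $\theta,\theta',b\in\ZZ$ and $\sigma,\sigma'\in\{0,1\}$.
\begin{enumerate}[\upshape(a)]
\item If $|\theta-\theta'|\le1$ and $\sigma\ne\sigma'$, then $\langle\theta,\sigma\rangle$ and $\langle\theta',\sigma'\rangle$ differ by $1$.
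\item $\langle2b,0\rangle$ and $\langle2b+2,1\rangle$ differ by $1$.
\item If $n$ is odd, then $\langle\theta+n,\sigma\rangle=\langle\theta,1-\sigma\rangle+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two numbers have different parity and lie among three consecutive integers. In (b), they are $2b$ and $2b+1$. In (c), both sides lie in $\{\theta+n-1,\theta+n\}$ and have parity $\sigma$.
\end{proof}

Thus a phase that moves at unit speed detects every change of the bit. A phase that moves at double speed still detects a change from $0$ to $1$. A full turn around the cycle flips the bit.

\subsection{A random walk on an interval}

Fix $D,s,n$ as in Theorem~\ref{th:short} and let $N=12D^2s$. For $\sigma\in\{0,1\}^N$ define
\[
h_0(\sigma)=0,\qquad h_i(\sigma)=\med\bigl(-D,\;h_{i-1}(\sigma)+2\sigma_i-1,\;D\bigr)\quad(1\le i\le N),
\]
where $\med$ is the median of three numbers. This is a walk with steps $\pm1$, in which steps that would leave $[-D,D]$ are suppressed. The value $h_i(\sigma)$ depends only on $\sigma_1,\dots,\sigma_i$. Writing $\bar\sigma$ for the bitwise complement of $\sigma$, we have
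\begin{equation}\label{eq:odd}
h_i(\bar\sigma)=-h_i(\sigma).
\end{equation}
We call $\sigma$ \emph{good} if $h_i(\sigma)=D$ for some $i$, and we then denote the least such $i$ by~$\tau(\sigma)$.

\begin{lemma}\label{lem:walk}
At least $(1-2^{-s})2^N$ strings $\sigma$ are good.
\end{lemma}

\begin{proof}
Choose the bits independently and uniformly. The function $\phi(h)=(h+D)(h+D+1)$ takes values in $[0,6D^2]$ on $[-D,D]$. A step from any state $h<D$, including $h=-D$, increases $\phi$ by exactly $1$ in expectation.

Run the walk from an arbitrary state, and stop when it reaches $D$ or has made $12D^2$ steps. The expected number of steps equals the expected increase of $\phi$, so it is at most $6D^2$. Hence the walk fails to reach $D$ with probability at most $1/2$. Apply this to $s$ consecutive blocks of $12D^2$ steps.
\end{proof}

\subsection{Construction of the words}

Let $L=n-2D$ and $T=6D$, so that $L-T=n-8D\ge8D$. For every time $t\in\{0,\dots,L\}$ and every label $(\sigma,\beta)\in\{0,1\}^N\times\{0,1\}^N$ we define a word in $\ZZ^{2N}$,
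\[
X(t,\sigma,\beta)=\Bigl(\bigl(\langle a_i(t,\sigma),\sigma_i\rangle\bigr)_{i=1}^N,\ \bigl(\langle c_i(t,\sigma),\beta_i\rangle\bigr)_{i=1}^N\Bigr).
\]
The phases $a_i$ and $c_i$ are specified in two periods.

\emph{The fast period.} For $0\le t\le T$, let
\[
a_i(t,\sigma)=2\bigl(t+h_{i-1}(\sigma)\bigr),\qquad c_i(t,\sigma)=t+h_i(\sigma).
\]

\emph{The steering period.} The final phases are
\[
a_i(L,\sigma)=n-2h_{i-1}(\sigma),\qquad
c_i(L,\sigma)=\begin{cases}
n-h_i(\sigma)&\text{if $\sigma$ is good and $i=\tau(\sigma)$,}\\
-h_i(\sigma)&\text{otherwise.}
\end{cases}
\]
From time $T$ on, each phase moves by $1$ per time step towards its final value, and stays there once it has arrived. We check that $L-T=n-8D$ steps suffice.
\begin{itemize}
\item The phase $a_i$ has to move by $n-12D-4h_{i-1}(\sigma)$. This lies between $n-16D\ge0$ and $n-8D$.
\item If $\sigma$ is good and $i=\tau(\sigma)$, then $c_i$ has to move from $T+D$ to $n-D$, a distance of exactly $n-8D$.
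\item Every other $c_i$ has to move a distance $|T+2h_i(\sigma)|\le8D\le n-8D$.
\end{itemize}
In both periods, $a_i(t,\sigma)$ depends only on $t$ and $\sigma_1,\dots,\sigma_{i-1}$.

\begin{remark}\label{rem:dj}
The expansion of \cite[Lemma~5]{DJ17}, in the form given in \cite{Zhu25}, replaces a coordinate $x$ by the two pairs $(x,2x)$ and $(x+2,2x-1)$. The second entry stores a bit at phase $2x$, and that bit shifts the first entry by $2$. One step of our walk in the fast period is a form of this expansion.
\end{remark}

\subsection{Separation and closing up}

\begin{lemma}\label{lem:sep}
The words $X(t,\sigma,\beta)$ and $X(t',\sigma',\beta')$ are separated in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $t'=t$ and $(\sigma,\beta)\ne(\sigma',\beta')$;
\item $t'=t+1$ and $\beta\ne\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first treat (a), together with (b) for $t\ge T$. In these cases, for a fixed string $\sigma$, every phase changes by at most $1$ between times $t$ and $t'$.

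If $\sigma\ne\sigma'$, let $i$ be the first position where they differ. Then $a_i(t',\sigma')=a_i(t',\sigma)$, which is within $1$ of $a_i(t,\sigma)$. Since $\sigma_i\ne\sigma_i'$, Lemma~\ref{lem:bit}(a) separates the words. If $\sigma=\sigma'$, choose $i$ with $\beta_i\ne\beta_i'$ and apply Lemma~\ref{lem:bit}(a) to $c_i(t,\sigma)$ and $c_i(t',\sigma)$.

It remains to prove (b) for $t<T$. Assume that none of the first $N$ coordinates separates the words. Let
\[
b_i=t+h_i(\sigma),\qquad b_i'=t+1+h_i(\sigma').
\]
We claim that $|b_i-b_i'|\le1$ for all $0\le i\le N$. This holds for $i=0$. Suppose that it holds for $i-1$, and put
\[
u=b_{i-1}+2\sigma_i-1,\qquad u'=b_{i-1}'+2\sigma_i'-1.
\]
The $i$th coordinates of the words are $\langle2b_{i-1},\sigma_i\rangle$ and $\langle2b_{i-1}',\sigma_i'\rangle$. By assumption they do not differ by $1$. There are three cases.
\begin{itemize}
\item If $b_{i-1}'=b_{i-1}$, then $\sigma_i=\sigma_i'$ by Lemma~\ref{lem:bit}(a), so $u=u'$.
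\item If $b_{i-1}'=b_{i-1}+1$, then $\sigma_i'\le\sigma_i$ by Lemma~\ref{lem:bit}(b), so $u'-u=1+2(\sigma_i'-\sigma_i)=\pm1$.
\item If $b_{i-1}=b_{i-1}'+1$, then $\sigma_i\le\sigma_i'$ by Lemma~\ref{lem:bit}(b), so $u-u'=1+2(\sigma_i-\sigma_i')=\pm1$.
\end{itemize}
Thus $|u-u'|\le1$. By the definition of the walk,
\[
b_i=\med(t-D,\,u,\,t+D),\qquad b_i'=\med(t+1-D,\,u',\,t+1+D).
\]
Changing each argument of a median by at most $1$ changes the median by at most $1$. This proves the claim.

Finally, choose $i$ with $\beta_i\ne\beta_i'$. In coordinate $N+i$ the words have the entries $\langle b_i,\beta_i\rangle$ and $\langle b_i',\beta_i'\rangle$. These differ by $1$, by the claim and Lemma~\ref{lem:bit}(a).
\end{proof}

For good $\sigma$, define $\pi(\sigma,\beta)=(\bar\sigma,\tilde\beta)$, where $\tilde\beta$ is obtained from $\beta$ by flipping the bit in position $\tau(\sigma)$. The map $\pi$ is injective, since $\bar\sigma$ determines $\sigma$ and hence $\tau(\sigma)$.

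\begin{lemma}\label{lem:close}
If $\sigma$ is good, then $X(L,\sigma,\beta)\equiv X(0,\pi(\sigma,\beta))\pmod n$.
\end{lemma}

\begin{proof}
By \eqref{eq:odd} we have $a_i(L,\sigma)=a_i(0,\bar\sigma)+n$ for every $i$. Likewise $c_i(L,\sigma)=c_i(0,\bar\sigma)+n$ for $i=\tau(\sigma)$, and $c_i(L,\sigma)=c_i(0,\bar\sigma)$ for all other $i$. The phases that are shifted by $n$ are exactly those whose bits are flipped by $\pi$. Apply Lemma~\ref{lem:bit}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
Let $P$ be the set of labels $(\sigma,\beta)$ such that $\sigma$ is good and $\beta$ has an odd number of ones. By Lemma~\ref{lem:walk}, $|P|\ge(1-2^{-s})2^{2N-1}$. The set $\pi(P)$ has the same size, and in each of its labels the second string has an even number of ones. For $0\le t\le L$ define, modulo $n$,
\[
S_t=\begin{cases}
\{X(t,w):w\in P\}&\text{if $t$ is odd,}\\
\{X(t,w):w\in\pi(P)\}&\text{if $t$ is even.}
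\end{cases}
\]
By Lemma~\ref{lem:sep}(a), each $S_t$ is an independent set of size $|P|$ in $\A_n^{\boxtimes2N}$. Labels used at consecutive times have different second strings. So by Lemma~\ref{lem:sep}(b), $u\perp v$ for all $u\in S_t$ and $v\in S_{t+1}$. Since $L$ is odd, Lemma~\ref{lem:close} gives $S_L=S_0$. This is the required ring, with $k=2N$.

Lemma~\ref{lem:ring} now gives
\[
\Theta(\A_n)^k\ge(1-2^{-s})\,2^{k-1}\,\Theta(\A_L).
\]
Divide by $2^k$, take logarithms, and use $\ln(1-x)\ge-2x$ for $0\le x\le1/2$ to obtain~\eqref{eq:short}.
\end{proof}

\section{The lower bound for complements of odd cycles}\label{sec:main}

We now iterate Theorem~\ref{th:short}. Each application shortens the cycle by a constant factor and loses a polynomial factor in $\gamma$.

\begin{theorem}\label{th:main}
For odd $n\to\infty$,
\[
\ln\frac1{\gamma(n)}\le\frac{\ln^2n}{\ln(8/7)}+O(\ln n\cdot\ln\ln n).
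\]
In particular, $\Theta(\A_n)\ge2+n^{-7.5\ln n}$ for all sufficiently large odd $n$, and $\gamma(n)\ge\exp(-C\ln^2n)$ for all odd $n\ge3$.
\end{theorem}

\begin{proof}
Let $U(n)=\ln(1/\gamma(n))$. This is finite by Theorem~\ref{th:bh}. It is nondecreasing in $n$, and $U(n)\ge U(3)>0.9$.

For odd $n\ge17$, let $D=\lfloor n/16\rfloor$, $L=n-2D$ and $s=\lceil\log_2(4/\gamma(L))\rceil$. Then $2^{1-s}\le\gamma(L)/2$ and $s\le3+1.45\,U(L)\le5\,U(L)$. By \eqref{eq:short},
\[
\gamma(n)\ge\frac{\gamma(L)}{48D^2s}\ge\frac{\gamma(L)}{n^2\,U(L)},
\]
that is,
\begin{equation}\label{eq:rec}
U(n)\le U(L)+2\ln n+\ln U(L).
\end{equation}
The number $L$ is odd and at least $7n/8>14$, so $L\ge15$. Since $D\ge(n-15)/16$, we also have $L-15\le\frac78(n-15)$.

Repeating the step $n\mapsto L$ gives a sequence $n=n_0>n_1>\dots>n_J=15$. Let $\lambda=\ln(8/7)$. For $j<J$ we have $n_j\ge17$, and so
\[
n_j\le9(n_j-15)\le9n\,e^{-\lambda j}.
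\]
It follows that $J\le1+\ln(9n)/\lambda$ and
\[
\sum_{j<J}2\ln n_j\le\sum_{j<J}2\bigl(\ln(9n)-\lambda j\bigr)\le\frac{\ln^2(9n)}{\lambda}+2\ln(9n).
\]
Summing \eqref{eq:rec} along the sequence, and using that $U$ is nondecreasing, we get
\begin{equation}\label{eq:sum}
U(n)\le\frac{\ln^2n}{\lambda}+O(\ln n)+J\ln U(n).
\end{equation}
Since $\ln U(n)\le\sqrt{U(n)}$ and $J=O(\ln n)$, this implies $U(n)=O(\ln^2n)$. Substituting this back into \eqref{eq:sum} gives the first claim. The other claims follow from $1/\lambda<7.49$ and $\Theta(\A_n)=2e^{\gamma(n)}\ge2+2\gamma(n)$.
\end{proof}

Zhu \cite{Zhu25} observed that complements of odd cycles have the smallest capacity above $2$ among graphs of a given size. So the bound extends to all graphs.

\begin{corollary}
If $G$ has $n$ vertices and $\Theta(G)>2$, then $\Theta(G)\ge2+\exp(-C\ln^2n)$.
\end{corollary}

\begin{proof}
If $\overline G$ were bipartite, there would be a cohomomorphism $G\to E_2$, giving $\Theta(G)\le2$. So $\overline G$ contains an odd cycle of some length $\ell\le n$. This cycle defines a cohomomorphism $\A_\ell\to G$. Apply Theorem~\ref{th:main}.
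\end{proof}

\section{Loops of independent sets and fraction graphs}\label{sec:loops}

In this section we construct nearly lossless rings from loops, which lets us apply Theorem~\ref{th:main} to other graphs. We then obtain loops in products of fraction graphs by translating subgroups of the torus.

\subsection{From loops to Shannon capacity}

\begin{definition}\label{def:loop}
Let $\pi$ be a permutation of $[a]=\{1,\dots,a\}$. A \emph{loop} in $G$ of length $n$, with $a$ tokens and permutation $\pi$, is a sequence of maps $x_0,\dots,x_n\colon[a]\to V(G)$ such that $x_n=x_0\circ\pi$ and
\[
x_t(i)\perp x_{t'}(j)\qquad\text{whenever $i\ne j$ and $|t-t'|\le1$.}
\]
\end{definition}

The displayed condition holds in particular if each $x_t$ is an injection onto an independent set and only one token moves in each step.

\begin{theorem}\label{th:loop}
If $G$ has a loop of length $n\ge2$ with $a$ tokens, whose permutation has $c$ cycles (counting fixed points), then $\Theta(G)\ge a+(a-c)\exp(-C\ln^2n)$.
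\end{theorem}

\begin{proof}
The case $c=a$ is trivial, so let $c<a$. By repeating $x_0$ if necessary, and adjusting $C$, we may assume that $n$ is odd.

Let $s\ge1$. We lift the loop to $G^{\boxtimes s}$ by means of an odometer. Mark one element in each cycle of $\pi$. Call position $i$ of $w\in[a]^s$ \emph{active} if $w_1,\dots,w_{i-1}$ are all marked. Let $\rho(w)$ be obtained from $w$ by applying $\pi$ in every active position.

On a product $Z_1\times\dots\times Z_s$ of cycles of $\pi$, the map $\rho$ is addition of $1$ in mixed radix, with the marked elements as the largest digits. So $\rho$ is a permutation with exactly $c^s$ cycles. Taking $\lfloor\ell/2\rfloor$ alternate elements from each cycle of length $\ell$, we obtain a set $P\subseteq[a]^s$ with
\[
P\cap\rho(P)=\emptyset,\qquad|P|\ge(a^s-c^s)/2.
\]

Define $X(t,w)\in V(G)^s$ to have $i$th entry $x_t(w_i)$ if $i$ is active, and $x_0(w_i)$ otherwise. Then $X(n,w)=X(0,\rho(w))$. If $w\ne w'$, the first position where they differ is active in both or in neither. Hence $X(t,w)\perp X(t',w')$ whenever $|t-t'|\le1$. It follows that the sets $X(t,P)$ for odd $t$ and $X(t,\rho(P))$ for even $t$ form a ring of length $n$. Writing $\gamma=\gamma(n)$, Lemma~\ref{lem:ring} gives
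\[
\Theta(G)^s\ge a^s\bigl(1-(c/a)^s\bigr)e^{\gamma}.
\]
Choose $s=\lceil\frac a{a-c}\ln(4/\gamma)\rceil$. Then $(c/a)^s\le\gamma/4$ and $s\le\frac{8a}{(a-c)\gamma}$. Therefore
\[
\Theta(G)\ge a\,e^{\gamma/(2s)}\ge a+\frac{a\gamma}{2s}\ge a+(a-c)\frac{\gamma^2}{16},
\]
and Theorem~\ref{th:main} completes the proof.
\end{proof}

\subsection{Improving orbit constructions}

Let $E_r^{\mathrm o}$ be the graph on $\RR/\ZZ$ in which $u\perp v$ if and only if $u$ and $v$ have distance at least $1/r$. For rational $r\ge2$ there are cohomomorphisms in both directions between $E_r^{\mathrm o}$ and $E_r$ \cite[Section~4.1]{dBBZ24}.

\begin{theorem}\label{th:orbit}
Let $r=p/q\ge2$, and let $I$ be a nontrivial subgroup of $\ZZ_p^d$ that is independent in $E_{p/q}^{\boxtimes d}$. Then for every rational $0<\eta\le1$,
\[
\Theta(E_{r+\eta})\ge|I|^{1/d}\bigl(1+d^{-1}\exp(-C\ln^2(r/\eta))\bigr).
\]
\end{theorem}

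\begin{proof}
Divide by $p$ to view $I$ as a subgroup of $(\RR/\ZZ)^d$. Any two distinct elements then have distance at least $1/r$ in some coordinate. Choose a nonzero $g\in I$ and a representative $v\in[-\frac12,\frac12]^d$ of $g$. Let
\[
n=\Bigl\lceil\frac{r(r+\eta)}{2\eta}\Bigr\rceil,\qquad x_t(w)=w+\frac tn\,v\quad(w\in I,\ 0\le t\le n).
\]
Note that $2\le n\le r^2/\eta$. If $w\ne w'$ and $|t-t'|\le1$, then in some coordinate $x_t(w)$ and $x_{t'}(w')$ have distance at least
\[
\frac1r-\frac1{2n}\ge\frac1{r+\eta}.
\]
So this is a loop in $(E_{r+\eta}^{\mathrm o})^{\boxtimes d}$, and a cohomomorphism carries it to a loop in $E_{r+\eta}^{\boxtimes d}$. Its permutation $w\mapsto w+g$ has at most $|I|/2$ cycles. By Theorem~\ref{th:loop},
\[
\Theta(E_{r+\eta})^d\ge|I|(1+\delta/2),\qquad\delta=\exp(-C\ln^2n).
\]
Finally, use $(1+\delta/2)^{1/d}\ge1+\delta/(4d)$, $\ln n\le2\ln(r/\eta)$ and $r/\eta\ge2$.
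\end{proof}

\begin{corollary}\label{cor:int}
Let $0<\eta<1$ be rational.
\begin{enumerate}[\upshape(a)]
\item For every integer $m\ge2$, $\ \Theta(E_{m+\eta})\ge m+\exp(-C\ln^2(2/\eta))$.
\item $\Theta(E_{5/2+\eta})\ge\sqrt5+\exp(-C\ln^2(2/\eta))$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\eta<1/m$, apply Theorem~\ref{th:orbit} to $I=\ZZ_m$ in $E_{m/1}$, and use $m/\eta<\eta^{-2}$. If $\eta\ge1/m$, we use the formula $\alpha(E_r^{\boxtimes2})=\lfloor r\lfloor r\rfloor\rfloor$ (see \cite{BM13} or \cite[Section~6.3]{dBBZ24}). It gives
\[
\Theta(E_{m+\eta})^2\ge m^2+\lfloor m\eta\rfloor\ge m^2+m\eta/2\ge(m+\eta/5)^2,
\]
which is stronger than required.

(b) Apply Theorem~\ref{th:orbit} to Shannon's independent set $\{t\cdot(1,2):t\in\ZZ_5\}$ in $E_{5/2}^{\boxtimes2}$.
\end{proof}

\begin{remark}
The asymptotic spectrum distance between $E_{m+\eta}$ and $E_m$ is $\eta$. Indeed, every spectral point takes the value $m$ on $E_m$ and a value in $[m,m+\eta]$ on $E_{m+\eta}$, and the fractional clique covering number attains $m+\eta$ \cite{dBBZ24}. So when fraction graphs converge to an integer from above, their distance to the limit and their excess in capacity are quasi-polynomially related.
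\end{remark}

\begin{remark}
One of the reductions in \cite[Section~6.1]{dBBZ24} bounds the capacity of a fraction graph by an orbit construction in a smaller one. Theorem~\ref{th:orbit} shows that such a bound is never tight if the second fraction is strictly smaller. An example is the bound $\Theta(C_{11})\ge148^{1/3}$, obtained from $E_{148/27}$. It has recently been improved, by a much larger margin than ours, using explicit codes \cite{IRCR26,BPZ26}.
\end{remark}

\section{Discussion and open problems}\label{sec:disc}

For large odd $n$ we now know that
\[
n^{-7.5\ln n}\le\Theta(\A_n)-2\le\bigl(\tfrac{\pi^2}2+o(1)\bigr)n^{-2}.
\]
Our results are asymptotic. They do not determine the capacity of any new odd cycle or its complement, and they leave the upper bound unchanged. The main remaining question is whether the logarithm in the exponent is needed.

\begin{problem}
Is $\Theta(\A_n)\ge2+n^{-O(1)}$?
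\end{problem}

A negative answer would show that $\Theta(\A_n)<\vartheta(\A_n)$ for infinitely many $n$. A positive answer would follow from a version of \eqref{eq:short} that loses only a constant factor in $\gamma$ when the length shrinks by a constant factor. Our construction loses a factor of about $n^2$, because the walk needs that many steps to travel a distance proportional to $n$.

Theorem~\ref{th:orbit} requires a subgroup, and its gain decreases with the dimension $d$. So it does not settle the following question, which is left open in \cite[Section~3.2]{dBBZ24}.

\begin{problem}
Is the function $r\mapsto\Theta(E_r)$ strictly increasing on the rationals $r\ge2$?
\end{problem}

\begin{thebibliography}{dBBZ24}

\bibitem[BM13]{BM13} S.~H. Badalyan and S.~E. Markosyan. On the independence number of the strong product of cycle-powers. \emph{Discrete Math.} 313, 2013.

\bibitem[Boh03]{Boh03} T. Bohman. A limit theorem for the Shannon capacities of odd cycles I. \emph{Proc. Amer. Math. Soc.} 131, 2003.

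\bibitem[BH03]{BH03} T. Bohman and R. Holzman. A nontrivial lower bound on the Shannon capacities of the complements of odd cycles. \emph{IEEE Trans. Inform. Theory} 49, 2003.

\bibitem[BPZ25]{BPZ25} P. Buys, S. Polak and J. Zuiddam. A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings. arXiv:2506.14654, 2025.

\bibitem[BPZ26]{BPZ26} P. Buys, S. Polak and J. Zuiddam. Lean-verified lower bounds for the Shannon capacity of odd cycles. arXiv:2607.29681, 2026.

\bibitem[CRST06]{CRST06} M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas. The strong perfect graph theorem. \emph{Ann. of Math.} 164, 2006.

\bibitem[dBBZ24]{dBBZ24} D. de Boer, P. Buys and J. Zuiddam. The asymptotic spectrum distance, graph limits, and the Shannon capacity. arXiv:2404.16763, 2024.

\bibitem[DJ17]{DJ17} A.~N. Day and J.~R. Johnson. Multicolour Ramsey numbers of odd cycles. \emph{J. Combin. Theory Ser. B} 124, 2017. arXiv:1602.07607.

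\bibitem[HN04]{HN04} P. Hell and J. Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.

\bibitem[IRCR26]{IRCR26} N. Itty, C.~D. Rosin, C. Carstensen and D. Reichman. Improved lower bounds for the Shannon capacity of odd cycles. arXiv:2607.21517, 2026.

\bibitem[JY25]{JY25} O. Janzer and F. Yip. Short monochromatic odd cycles. arXiv:2506.14910, 2025.

\bibitem[Lov79]{Lov79} L. Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25, 1979.

\bibitem[PS19]{PS19} S. Polak and A. Schrijver. New lower bound on the Shannon capacity of $C_7$ from circular graphs. \emph{Inform. Process. Lett.} 143, 2019.

\bibitem[Sha56]{Sha56} C.~E. Shannon. The zero error capacity of a noisy channel. \emph{IRE Trans. Inform. Theory} 2, 1956.

\bibitem[Ste26]{Ste26} R. Steiner. Multicolor Ramsey numbers of odd cycles are superexponential. arXiv:2608.02537, 2026.

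\bibitem[Zhu25]{Zhu25} D.~G. Zhu. An improved lower bound on the Shannon capacities of complements of odd cycles. \emph{Proc. Amer. Math. Soc.} 153, 2025. arXiv:2402.10025.

\end{thebibliography}

\end{document}
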